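\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\tX}{\widetilde{\mathbf X}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tp}{\widetilde\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title{Coupling Polynomial Stratonovich Integrals:\\ the limits of immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $k$-dimensional Brownian motion together with its Stratonovich integrals against all polynomial one-forms of degree at most $n$. We prove that, for all but finitely many pairs $k,n\ge2$, two copies started at distinct points almost surely never meet under any immersion coupling. This disproves a conjecture of Kendall (2007). It also shows that the planar theorem of Banerjee and Kendall (2018) is false for large $n$, and we identify a gap in its proof. Two positive results replace that theorem, both in every dimension. For $n=1$ there are Markovian couplings with any tail exponent below $1/2$, and no exponent above $1/2$ is possible. For every $n$, an arbitrarily short look-ahead permits successful coupling with a power law tail.
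\end{abstract}

\section{Introduction}

A \emph{coupling} of two Brownian motions $W,\tW$ realizes both on one probability space. It is an \emph{immersion} (or co-adapted) coupling if both are Brownian motions for a common filtration $(\mathcal F_t)$. Every Markovian coupling is of this kind. A coupling of two diffusions driven by $W,\tW$ is \emph{successful} if they almost surely agree from some finite time $T$ onwards. In that case $\P[T>t]$ bounds the total variation distance between their laws at time $t$.

The study of immersion couplings for Brownian motion together with path functionals began with Ben Arous, Cranston and Kendall \cite{BCK}, who treated the planar stochastic area and the time integral. Kendall and Price \cite{KP} treated iterated time integrals. Kendall \cite{K07} coupled all the stochastic areas in any dimension, and conjectured that the same is possible for any finite set of iterated path and time integrals, given compatible initial conditions. The main theorem of Banerjee and Kendall \cite[Theorem 10]{BK} asserts this for planar Brownian motion and polynomial integrals of any degree, with $\P[T>t]\le Ct^{-\gamma}$ for some $\gamma>0$. Higher dimensions were left open there.

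Subsequent work has extended the area coupling to curved spaces \cite{Ben23} and has produced efficient non-immersion couplings, chiefly in step two \cite{BGM,Ben24,ABBF,LN}. The known limitations of immersion couplings are quantitative. They can miss the total variation rate \cite{BK16,BGM,BCS}, and on the Heisenberg group they cannot keep the two copies at bounded distance \cite{BJ}. This article shows that they can fail altogether.

Fix $k\ge2$ and $n\ge1$. Let $\Omega_n$ be the space of one-forms on $\R^k$ whose coefficients are polynomials of degree at most $n$. Choose homogeneous forms $\omega_{k+1},\dots,\omega_d$, listed by non-decreasing degree, which give a basis of $\Omega_n$ modulo exact forms. We study the diffusion
\begin{equation}\label{eq:X}
\X=(W_1,\dots,W_k,X_{k+1},\dots,X_d),\qquad dX_i=\omega_i(W)\circ dW,
\end{equation}
started anywhere in $\R^d$. When $k=2$ the forms $x_1^ax_2^b\,dx_2$ with $a\ge1$, $a+b\le n$ give exactly the system of \cite{BK}. There is no algebraic obstruction to coupling, as the following version of \cite[Lemma 1]{BK} shows.

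\begin{lem}\label{lem:PHC}
The driving vector fields of \eqref{eq:X} satisfy H\"ormander's bracket condition everywhere.
\end{lem}
\begin{proof}
The fields are $V_l=\partial_l+\sum_{i>k}\omega_{i,l}\partial_i$. Their brackets are $\sum_{i>k}(\partial_l\omega_{i,m}-\partial_m\omega_{i,l})\partial_i$, and further brackets differentiate these coefficients. Suppose a covector $c$ annihilates all these fields at one point. Then the polynomial two-form $\sum_{i>k}c_i\,d\omega_i$ vanishes there to all orders, so $\sum_{i>k}c_i\omega_i$ is exact. Hence $c_i=0$ for $i>k$, and then $c=0$.
\end{proof}

Here is the main result.

\begin{thm}\label{thm:main}
There is an integer $n_0$ with the following property. Suppose that either
\[
\text{(a)}\ \ k\ge35\text{ and }n\ge2,\qquad\text{or}\qquad\text{(b)}\ \ k\ge2\text{ and }n\ge n_0 .
\]
Then, for any distinct starting points and any immersion coupling of two copies of \eqref{eq:X},
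\[
\P\big[\X(t)=\tX(t)\text{ for some }t\ge0\big]=0 .
\]
\end{thm}

Either case disproves Kendall's conjecture. Case (b) contradicts \cite[Theorems 3 and 10]{BK}, so those theorems cannot be strengthened as they stand.

\begin{rem}\label{rem:gap}
The proof of \cite[Theorem 10]{BK} has a gap in Phase 1 of its first cycle. There $\E\int_0^tW_1^{2a}W_2^{2b}\,ds$ is bounded by $Ct^{a+b+1}$, which requires $W(0)$ to be bounded. But the induction needs uniformity in $W(0)$, because the rescaling between cycles magnifies $W$. The resulting tail estimate is in fact not uniform. If $W_1(0)=w$, then removing a unit discrepancy in $\int W_1\circ dW_2$ by the coupling of \cite[Lemma 7]{BK} changes the discrepancy in $\int W_1^2\circ dW_2$ by $\pm2w$, plus a term whose law does not depend on $w$.
\end{rem}

The next two theorems recover the conclusion of \cite[Theorem 10]{BK} in all dimensions, the first in degree one and the second for a slightly larger class of couplings.

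\begin{thm}\label{thm:one}
Let $n=1$, $k\ge2$ and $0<\gamma<1/2$. There is a successful Markovian coupling such that $\P[T>t]\le Ct^{-\gamma}$, uniformly over starting points in the unit ball. No immersion coupling from distinct points satisfies such a bound with $\gamma>1/2$.
\end{thm}

Existence of a successful coupling for $n=1$ is due to Kendall \cite{K07}, and for $k=2$ the restriction $\gamma\le1/2$ is in \cite[Remark 3.2]{BGM}. The rate is new. For $k=2$, exponents below $1/3$ were obtained in \cite[Lemma 7]{BK}, and \cite[Remark 8]{BK} asks whether $1/3$ is the best possible.

Say that a coupling has \emph{look-ahead $\varepsilon$} if, given both paths up to any time in $\varepsilon\mathbb N$, the increment paths of $W$ and $\tW$ over the next interval of length $\varepsilon$ are each Brownian, with a joint law depending only on the two current states. Thus the Markovian property is imposed only on a grid.

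\begin{thm}\label{thm:look}
For all $k\ge2$, $n\ge1$ and $\varepsilon>0$ there is a successful coupling with look-ahead $\varepsilon$. It satisfies $\P[T>t]\le Ct^{-\gamma}$ for some $\gamma=\gamma(k,n)>0$, uniformly over starting points in the unit ball.
\end{thm}

Section \ref{sec:TP} collects preliminaries. Section \ref{sec:low} proves Theorem \ref{thm:one} and Theorem \ref{thm:main}(a). Section \ref{sec:high} proves Theorem \ref{thm:main}(b), and Section \ref{sec:look} proves Theorem \ref{thm:look}.

\section{Technical preliminaries}\label{sec:TP}

Each $\omega\in\Omega_n$ can be written uniquely as $\sum_{i>k}c_i\omega_i+dh$ with $h(0)=0$. Put $\X(\omega)=\sum_{i>k} c_iX_i+h(W)$, and define
\[
\delta=\tW-W,\qquad \mu(\omega)=\X(\omega)-\tX(\omega).
\]
Then $\X=\tX$ if and only if $\mu=0$, and
\begin{equation}\label{eq:mu}
d\mu(\omega)=\omega(W)\circ dW-\omega(\tW)\circ d\tW,\qquad \mu(dx_l)=-\delta_l .
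\end{equation}

Under an immersion coupling $d[W_i,\tW_l]=J_{il}\,dt$, where $J$ is predictable and has operator norm at most $1$ (see \cite[Section 2]{K07}). We write $\D Y$ for the drift of a semimartingale $Y$ and $\Gamma(Y)=d[Y]/dt$. Norms of matrices and arrays are Euclidean. Set
\[
\theta^2=\D|\delta|^2=2\tr(I-J),\qquad\text{so that}\qquad |J-I|^2=|J|^2-2\tr J+k\le\theta^2 .
\]

Translating both paths by the same vector, or applying Brownian scaling, produces another immersion coupling, with $\mu$ transported accordingly. We use this to normalize. All estimates hold conditionally on $\mathcal F_0$, so they can be applied afresh at any finite stopping time.

\begin{lem}\label{lem:reduce}
Suppose that no immersion coupling with $\delta(0)\ne0$ meets with positive probability. Then the same is true for all distinct starting points.
\end{lem}
\begin{proof}
By \eqref{eq:mu}, $\mu$ is constant and non-zero up to the time $\inf\{t:\delta(t)\ne0\}$. So any meeting is preceded by a rational time at which $\delta\neq0$. Apply the hypothesis at each rational time.
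\end{proof}

Following the invariant difference of areas used in \cite{BCK,K07}, we centre forms at the current position. For \emph{distinct} indices $i,j,l$ put
\[
M_{il}=\mu\big((x_i-W_i)\,dx_l\big),\qquad S_{ijl}=\mu\big((x_i-W_i)(x_j-W_j)\,dx_l\big),
\]
where $S$ requires $n\ge2$. Entries with a repeated index are set to zero.

\begin{lem}\label{lem:MS}
In It\^o form, for distinct indices,
\begin{align*}
dM_{il}&=\delta_l\,dW_i-\delta_i\,d\tW_l+J_{il}\,dt,\\
dS_{ijl}&=-M_{jl}\,dW_i-M_{il}\,dW_j-\delta_i\delta_j\,d\tW_l+(\delta_jJ_{il}+\delta_iJ_{jl})\,dt .
\end{align*}
\end{lem}
\begin{proof}
By \eqref{eq:mu} and the product rule, the equations hold in Stratonovich form without the $dt$ terms. For distinct indices,
\[
d[\delta_l,W_i]=J_{il}\,dt,\qquad d[\delta_i,\tW_l]=-J_{il}\,dt,\qquad d[M_{jl},W_i]=-\delta_jJ_{il}\,dt .
\]
These give the stated corrections.
\end{proof}

The last preliminary is an anti-concentration estimate for a single Brownian motion.

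\begin{lem}\label{lem:small}
Let $B=B_1+iB_2$ be a complex Brownian motion started at $0$, let $h>n^{-3}$, and put $Y_n=\int_0^h(1+B/2)^n\circ d\overline B$. For an absolute constant $C$,
\[
\sup_{a\in\mathbb C}\P\big[|Y_n-a|\le n^{-9/4}\big]\le Cn^{-1/4}.
\]
\end{lem}
\begin{proof}
Put $s=n^{-3}$, $g(z)=(1+z/2)^n-1-nz/2$ and $\mathcal A=\frac12\int_0^s(B_1\,dB_2-B_2\,dB_1)$. Since $\int_0^sB\circ d\overline B=\frac12|B(s)|^2-2i\mathcal A$, we have
\[
Y_n=V-in\mathcal A+\mathcal R,\qquad \mathcal R=\int_0^sg(B)\,d\overline B+\int_0^sg'(B)\,dt,
\]
where $V$ is measurable with respect to $\mathcal G=\sigma(B(u):u\ge s)$.

On the disc $|z|\le1/n$ we have $|g|\le Cn^2|z|^2$ and $|g'|\le Cn^2|z|$. The path leaves this disc before time $s$ with probability at most $C/n$. When stopped at the exit time, $\mathcal R$ has $L^1$ norm at most $Cn^2s^{3/2}=Cn^{-5/2}$. Hence $\P[|\mathcal R|>n^{-9/4}]\le Cn^{-1/4}$.

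L\'evy's area formula \cite{Levy} states that
\[
\E\big[e^{2i\lambda\mathcal A/s}\mid\mathcal G\big]=\frac{\lambda}{\sinh\lambda}\exp\Big(-\frac{|B(s)|^2}{2s}(\lambda\coth\lambda-1)\Big)\le\frac{\lambda}{\sinh\lambda}.
\]
So the conditional density of $\mathcal A/s$ is bounded by an absolute constant. The event $|V-a-in\mathcal A|\le2n^{-9/4}$ confines $\mathcal A/s$ to a $\mathcal G$-measurable interval of length $4n^{-1/4}$, which completes the proof.
\end{proof}

\section{Coupling BM($\R^k$) and integrals of low degree}\label{sec:low}

\subsection{Case of degree one}

We mix reflection and rotation couplings, an idea due to Kendall \cite{K07}. The rate comes from the choice of Lyapunov function.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Put $r=|\delta|$, $A=M-M^\top$ and $\rho=(r^4+|A|^2)^{1/4}$. Then $\rho=0$ exactly when $\X=\tX$. By Lemma \ref{lem:MS},
\[
dA_{il}=\delta_l\,d(W_i+\tW_i)-\delta_i\,d(W_l+\tW_l)+(J_{il}-J_{li})\,dt .
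\]
With constants depending on $k$ and $\gamma$, this equation and concavity give
\begin{equation}\label{eq:rho}
\D\rho^4\le2\langle A,J-J^\top\rangle+Cr^2,\qquad \D\rho^p\le\tfrac p4\rho^{p-4}\D\rho^4\quad(0<p\le4).
\end{equation}
For constants $\epsilon<1<K$ to be chosen, let
\[
H=r^2+\epsilon^2\rho^2,\qquad F=\rho^{2\gamma}+KH^\gamma .
\]
It\^o's formula gives $\D H^\gamma=\gamma H^{\gamma-1}\big(\D H-\frac{1-\gamma}2\Gamma(H)/H\big)$. As $\gamma<1/2$, we can fix $\lambda$ with $8(1-\gamma)\lambda^2/(1+\lambda^2)>4$. We show that $\D F\le-c\rho^{2\gamma-2}$ in two overlapping regions. By scaling, take $\rho=1$.

\medskip\noindent\textbf{A: Reflection, where $r\ge\lambda\epsilon\rho$.}
Use $J^{\rm ref}=I-2\delta\delta^\top/r^2$. Then $\D r^2=4$ and $\Gamma(r^2)=16r^2$, and $r^2$ has zero covariation with $A$. Therefore $\Gamma(H)\ge16r^2$. By \eqref{eq:rho}, $\D H\le4+C\epsilon^2$ and $\D\rho^{2\gamma}\le C$. Since $r^2/H\ge\lambda^2/(1+\lambda^2)$ and $H\le2$, we obtain $\D H^\gamma\le-c$ for all small $\epsilon$, with $c>0$ independent of $\epsilon$. Fix $K$, independently of $\epsilon$, so that $\D F\le-1$.

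\medskip\noindent\textbf{B: Rotation, where $r\le2\lambda\epsilon\rho$.}
For small $\epsilon$ we have $|A|\ge1/2$ here. Use $J^{\rm rot}=\exp(-\vartheta A/|A|)$ with $\vartheta=\epsilon^{2-\gamma}$. Let $i\nu_m$ be the eigenvalues of $A/|A|$, so that $\sum\nu_m^2=1$. Then
\[
\langle A,J-J^\top\rangle=-2|A|\sum\nu_m\sin(\vartheta\nu_m)\le-\vartheta|A|,\qquad
\D r^2=2\sum(1-\cos\vartheta\nu_m)\le\vartheta^2 .
\]
For small $\epsilon$, \eqref{eq:rho} gives $\D\rho^4\le-\vartheta+C\epsilon^2\le-\vartheta/2$. Hence $\D\rho^{2\gamma}\le-\gamma\vartheta/4$ and $\D H\le\vartheta^2$. Since $H\ge\epsilon^2$,
\[
\D F\le-\gamma\epsilon^{2-\gamma}/4+K\gamma\epsilon^{2}.
\]
Fix $\epsilon$ so small that this is negative.

\medskip\noindent\textbf{C: The coupling and its tail.}
Let $\varphi$ be a smooth function of $r/\rho$, equal to $0$ below $\lambda\epsilon$ and to $\pi/2$ above $2\lambda\epsilon$. With independent Brownian motions $B,B'$, solve
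\[
dW=\cos\varphi\,dB+\sin\varphi\,dB',\qquad d\tW=\cos\varphi\,(J^{\rm rot})^\top dB+\sin\varphi\,J^{\rm ref}dB'
\]
until the time $T$ when $\rho=0$, and continue synchronously. The coefficients are smooth off the diagonal, and $W,\tW$ are Brownian motions by L\'evy's characterization. So this is a Markovian coupling, with $J=\cos^2\varphi\,J^{\rm rot}+\sin^2\varphi\,J^{\rm ref}$. Since $\D F$ is affine in $J$, we have $\D F\le-c\rho^{2\gamma-2}$ before $T$.

Let $\tau$ be the first time that $\rho\ge\sqrt t$. Optional stopping gives $\P[\tau<T]\le F(0)t^{-\gamma}$ and $ct^{\gamma-1}\E[T\wedge\tau]\le F(0)$. Thus
\[
\P[T>t]\le\P[\tau<T]+\E[T\wedge\tau]/t\le C\rho(0)^{2\gamma}t^{-\gamma}.
\]

Finally, a bound with $\gamma>1/2$ would give $\E\sqrt T<\infty$. By the Burkholder--Davis--Gundy inequality, $\delta(t\wedge T)$ would then be a uniformly integrable martingale with limit $0$, hence identically $0$. By \eqref{eq:mu}, $\mu$ would be constant, a contradiction.
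\end{proof}

\subsection{Case of degree two}

In high dimension, $\delta$ injects noise into many entries of $M$, and $M$ injects noise into many entries of $S$. We show that this outweighs every drift that a coupling can produce. When $(\delta,M,S)\ne0$, define $\rho>0$ by
\begin{equation}\label{eq:gauge}
|\delta|^2\rho^{-2}+|M|^2\rho^{-4}+|S|^2\rho^{-6}=1,
\end{equation}
and otherwise put $\rho=0$. This is a smooth homogeneous norm of the type introduced in \cite{HS}.

\begin{lem}\label{lem:two}
Let $k\ge35$, $n\ge2$ and $\rho(0)>0$. Under every immersion coupling,
\[
\P\big[\inf_t\rho(t)\le x\rho(0)\big]\le x^{(2k-69)/29}\qquad(0<x<1).
\]
\end{lem}
\begin{proof}
Put $q_1=|\delta|^2$, $q_2=|M|^2$, $q_3=|S|^2$, $g=q_1+q_2$ and $u=\log\rho$. By scaling it suffices to compute drifts when $\rho=1$, so that $q_1+q_2+q_3=1$.

By Lemma \ref{lem:MS}, the total quadratic variation rate of $M$ is
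\[
\sum_{i\ne l}(\delta_l^2+\delta_i^2-2\delta_i\delta_lJ_{il})\ge(2k-6)|\delta|^2 .
\]
That of $S$, summed over distinct indices and estimated by the Cauchy--Schwarz inequality, is
\[
\sum\big(M_{jl}^2+M_{il}^2+\delta_i^2\delta_j^2+2\delta_i\delta_j(M_{jl}J_{il}+M_{il}J_{jl})\big)\ge(2k-4)|M|^2-4|\delta|^2|M|\theta .
\]
The drifts of $M$ and $S$ have norms at most $\theta$ and $2|\delta|\theta$. Consequently
\begin{equation}\label{eq:gain}
\sum_i\D q_i\ge\theta^2+(2k-6)g-\theta(6|M|+4|\delta|)\ge(2k-19)g .
\end{equation}
In contrast, the quantities $\sigma_i=\Gamma(q_i)^{1/2}$ have bounds that do not involve $k$:
\[
\sigma_1\le4|\delta|,\qquad\sigma_2\le4|M||\delta|,\qquad\sigma_3\le|S|(4|M|+2|\delta|).
\]

Set $D_1=\sum2iq_i\ge2$ and $D_2=\sum4i^2q_i\ge4$. Applying It\^o's formula to the identity $\sum q_ie^{-2iu}=1$ gives
\[
D_1\sqrt{\Gamma(u)}\le\sum\sigma_i\le\sqrt{116g},\qquad
D_1\D u\ge\sum\D q_i-\sqrt{\Gamma(u)}\sum2i\sigma_i+\tfrac12D_2\Gamma(u).
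\]
Now $2\sigma_1\le4\sqrt{D_2g}$. By the Cauchy--Schwarz inequality,
\[
4\sigma_2+6\sigma_3\le\sqrt{D_2}\,\sqrt{16|\delta|^2+(4|M|+2|\delta|)^2}\le6\sqrt{D_2g}.
\]
Thus $\sum2i\sigma_i\le10\sqrt{D_2g}$. Completing the square and using \eqref{eq:gain}, we find $D_1\D u\ge(2k-69)g$, and hence $\D u\ge\frac{2k-69}{58}\Gamma(u)$. So $\rho^{-(2k-69)/29}$ is a positive local supermartingale until $\rho$ vanishes. The maximal inequality gives the result.
\end{proof}

If $\delta(0)\neq0$ then $\rho(0)>0$, whereas $\rho=0$ at any meeting. Lemmas \ref{lem:two} and \ref{lem:reduce} therefore prove Theorem \ref{thm:main}(a).

\section{Coupling BM($\R^2$) and integrals of high degree}\label{sec:high}

In the plane we exploit conformal invariance instead of dimension. Write $Z=W_1+iW_2$ and $\delta=\tZ-Z$, and define $\alpha,\beta$ by
\[
d[Z,\overline{\tZ}]=\alpha\,dt,\qquad d[Z,\tZ]=\beta\,dt .
\]
The real Brownian motions $\Re(e^{i\phi}Z)$ and $\Re(e^{i\psi}\tZ)$ have covariation rate $\frac12\Re(e^{i(\phi-\psi)}\alpha+e^{i(\phi+\psi)}\beta)$, which is at most $1$ for all $\phi,\psi$. Hence
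\begin{equation}\label{eq:ab}
|\alpha|+|\beta|\le2 .
\end{equation}
For a complex polynomial $G$ of degree at most $n$, put $\mu[G]=\mu(G(\zeta)\,d\overline\zeta)$, so that
\begin{equation}\label{eq:muG}
d\mu[G]=G(Z)\circ d\overline Z-G(\tZ)\circ d\overline{\tZ}.
\end{equation}
Define
\[
m_j=\mu[(\zeta-Z)^j],\qquad \Phi_j=m_j-(j-2)\delta^{j-3}m_3+(j-3)\delta^{j-2}m_2\quad(7\le j\le n).
\]
In particular $m_0=-\overline\delta$. Under a similarity $z\mapsto\lambda z+z_0$, with time multiplied by $|\lambda|^2$, both $m_j$ and $\Phi_j$ are multiplied by $\lambda^j\overline\lambda$. For a parameter $R\ge1$, we measure the discrepancy by
\[
N=\max_{7\le j\le n}\big(|\Phi_j|/R^7\big)^{1/(j+1)},\qquad L=\max_{1\le j\le6}|m_j|^{1/(j+1)},\qquad \N=\max\{N,\ |\delta|,\ L/R\}.
\]
The process $\N$ is continuous, scales like a length, and vanishes at any meeting. From the definitions,
\begin{equation}\label{eq:mbound}
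|m_j|\le3nR^7\N^{j+1}\qquad(0\le j\le n).
\end{equation}

The plan is as follows. While $N$ dominates the maximum, a bounded perturbation of $\log\N$ is a submartingale. Whenever $|\delta|$ or $L/R$ becomes significant, $\log\N$ gains a definite amount on average over a short cycle. So $\log\N$ cannot tend to $-\infty$ in finite time.

\subsection{Case of dominant high moments}

Call a complex semimartingale $Y$ \emph{holomorphic}, with coefficients $\partial Y,\tp Y,\partial\tp Y$, if in It\^o form
\[
dY=\partial Y\,dZ+\tp Y\,d\tZ+(\partial\tp Y)\,\beta\,dt .
\]
Since $[Z,Z]=[\tZ,\tZ]=0$, It\^o's formula shows that holomorphic functions of such processes are again holomorphic, with coefficients given by the ordinary chain rule. Moreover, by \eqref{eq:ab},
\begin{align}
\D|Y|^2&=2|\partial Y|^2+2|\tp Y|^2+2\Re\big(\partial Y\,\overline{\tp Y}\,\alpha\big)+2\Re\big(\overline Y\,\partial\tp Y\,\beta\big)\nonumber\\
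&\ge|\beta|\big(|\partial Y|^2+|\tp Y|^2-2|Y||\partial\tp Y|\big).\label{eq:square}
\end{align}
The correction terms in $\Phi_j$ are chosen to make the next lemma true.

\begin{lem}\label{lem:hol}
Each $\Phi_j$ is holomorphic, with
\begin{align*}
\tp\Phi_j&=-(j-2)(j-3)\,\delta^{j-4}(m_3-\delta m_2),\\
\partial\Phi_j&=-jm_{j-1}+3(j-2)\delta^{j-3}m_2-2(j-3)\delta^{j-2}m_1-\tp\Phi_j,\\
\partial\tp\Phi_j&=(j-2)(j-3)\big(2\delta^{j-4}(m_2-\delta m_1)+(j-4)\delta^{j-5}(m_3-\delta m_2)\big).
\end{align*}
\end{lem}
\begin{proof}
With $v=\zeta-z$ and $y=\tilde z-z$, let
\[
G(\zeta;z,\tilde z)=v^j-(j-2)y^{j-3}v^3+(j-3)y^{j-2}v^2 .
\]
Then $\Phi_j=\mu[G]$, with $(z,\tilde z)$ evaluated at $(Z,\tZ)$. The polynomial $G$ is divisible by $v^2(v-y)^2=(\zeta-z)^2(\zeta-\tilde z)^2$. So each of $G$, $G_z$, $G_{\tilde z}$ vanishes at $\zeta=z$ and at $\zeta=\tilde z$. For each such polynomial $Q$ the terms coming from \eqref{eq:muG} disappear, and the product rule gives
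\[
d\mu[Q]=\mu[Q_z]\circ dZ+\mu[Q_{\tilde z}]\circ d\tZ .
\]
Take $Q=G$, and use $Q=G_z,G_{\tilde z}$ to find the It\^o correction. The result is
\[
d\Phi_j=\mu[G_z]\,dZ+\mu[G_{\tilde z}]\,d\tZ+\mu[G_{z\tilde z}]\,\beta\,dt .
\]
The formulae follow from $\partial_{\tilde z}=\partial_y$ and $\partial_z=-\partial_v-\partial_y$.
\end{proof}

Given $\eta_0\in(0,1)$ and $\epsilon\in(0,1/4]$, put
\[
U=\log\N+\epsilon\,(|\delta|/\N)^4,\qquad\text{so that}\qquad0\le U-\log\N\le\epsilon .
\]
Call a state \emph{regular} if $|\delta|<\eta_0\N$ and $L<R\N$. This is an open condition, and it implies $\N=N>0$.

\begin{lem}\label{lem:regular}
Suppose that $R\ge R_1(\eta_0,\epsilon)$. For every $n\ge7$ and every immersion coupling, $U$ is a local submartingale for as long as the state remains regular.
\end{lem}
\begin{proof}
The process $N^{2n+2}$ is the maximum of the semimartingales $|\Phi_j/R^7|^{(2n+2)/(j+1)}$, each a $C^2$ function of $\Phi_j$. By Tanaka's formula, its differential is that of a maximizing term plus that of a non-decreasing process. Since $4\epsilon\le1$, $U$ is a non-decreasing function of $N$ for fixed $\delta$. It therefore suffices to show that, when $j$ attains the maximum, the process
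\[
U_j=\Re f+\epsilon|\chi|^2,\qquad f=\frac1{j+1}\log\frac{\Phi_j}{R^7},\qquad\chi=\delta^2e^{-2f},
\]
has non-negative drift. Any local branch of the logarithm may be used.

Scale so that $\N=1$, and put $\eta=|\delta|<\eta_0$. Then $|\Phi_j|=R^7$ and $|m_1|,|m_2|,|m_3|\le R^4$. Also
\[
|m_{j-1}|\le R^7+2j\eta^{j-4}R^4 .
\]
This follows from $L<R$ when $j=7$, and from $|\Phi_{j-1}|\le R^7$ when $j>7$. Lemma \ref{lem:hol} now gives
\[
|\partial\Phi_j|\le jR^7+9j^2\eta^{j-4}R^4,\qquad|\tp\Phi_j|\le2j^2\eta^{j-4}R^4,\qquad|\partial\tp\Phi_j|\le6j^3\eta^{j-5}R^4 .
\]
The coefficients of $f$ are
\[
a=\partial f=\frac{\partial\Phi_j}{(j+1)\Phi_j},\qquad b=\tp f=\frac{\tp\Phi_j}{(j+1)\Phi_j},\qquad c=\partial\tp f=\frac{\partial\tp\Phi_j}{(j+1)\Phi_j}-(j+1)ab .
\]
Since $\sup_{j\ge7}j^2\eta_0^{j-7}<\infty$, there is $\kappa=C(\eta_0)R^{-3}$, independent of $j$ and $n$, such that
\begin{equation}\label{eq:abc}
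|a|\le1+\kappa,\qquad|b|\le\kappa,\qquad|c|\le\kappa\eta^2 .
\end{equation}
Take $R$ so large that $\eta_0(1+\kappa)<1$. With $s=1+a\delta$ and $\tilde s=1-b\delta$, the chain rule gives
\[
\partial\chi=-2\delta e^{-2f}s,\qquad\tp\chi=2\delta e^{-2f}\tilde s,\qquad\partial\tp\chi=2e^{-2f}(1-2s\tilde s-c\delta^2).
\]
As $|e^{f}|=1$, \eqref{eq:square} yields
\[
\D|\chi|^2\ge4|\beta|\eta^2\big(|s|^2+|\tilde s|^2-|1-2s\tilde s|-\kappa\big).
\]
From $1-2s=(1-s)^2-s^2$ and $|s|\le2$ we get $|1-2s\tilde s|\le|a\delta|^2+|s|^2+4\kappa$. Also $|\tilde s|^2\ge1-2\kappa$. Finally $\D\Re f=\Re(c\beta)\ge-\kappa\eta^2|\beta|$. Altogether,
\[
\D U_j\ge|\beta|\eta^2\Big(4\epsilon\big(1-\eta_0^2(1+\kappa)^2-7\kappa\big)-\kappa\Big),
\]
which is non-negative once $R$ is large.
\end{proof}

\subsection{Case of dominant separation}

The degree has to be large only for the next lemma. Its mechanism is that the high moments retain a record of where $\tZ$ started, whatever the coupling does.

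\begin{lem}\label{lem:sep}
There is an absolute constant $c_0\in(0,1/2]$ with the following property. For each $R\ge1$ and all $n\ge n_0(R)$, every immersion coupling with $|\delta(0)|=1$ has a bounded stopping time $\tau$ such that $\N\ge1/2$ on $[0,\tau]$ and
\[
\E\log\min\{\N(\tau),2\}\ge c_0 .
\]
\end{lem}
\begin{proof}
Normalize so that $Z(0)=0$ and $\tZ(0)=1$, and put $B=\tZ-1$. Let $h>0$ be a small absolute constant. Let $\tau$ be the minimum of $h$ and the first time that $|Z|$ or $|B|$ reaches $1/4$. On $[0,\tau]$ we have $\N\ge|\delta|\ge1/2$. The event $\mathcal E=\{\tau=h\}$ satisfies $\P[\mathcal E^c]\le Ch^2$. Below, $o(1)$ refers to $n\to\infty$ with $h,R$ fixed, uniformly in the coupling and the initial state.

By \eqref{eq:muG}, with $Y_n$ as in Lemma \ref{lem:small},
\[
\mu_h[(\zeta+1)^n]=\mu_0[(\zeta+1)^n]+\int_0^h(Z+1)^n\circ d\overline Z-2^nY_n .
\]
When stopped at $\tau$, the middle integral has $L^1$ norm at most $Cn(5/4)^n$, as its It\^o form shows. Together with Lemma \ref{lem:small}, this implies
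\[
|\mu_h[(\zeta+1)^n]|\ge2^nn^{-3}
\]
on $\mathcal E$, outside an event of probability $o(1)$. On the other hand, expanding about $Z(h)$ and using \eqref{eq:mbound},
\[
|\mu_h[(\zeta+1)^n]|\le3nR^7\,\N(h)\big(\N(h)+|1+Z(h)|\big)^n .
\]
Take $n$th roots. On $\mathcal E$, outside the same small event,
\[
\min\{\N(h),2\}\ge2-|1+Z(h)|-o(1)\ge1-\Re Z(h)-\tfrac12|Z(h)|^2-o(1).
\]
On $\mathcal E$ we also have $\min\{\N(h),2\}\ge\Re\delta(h)=1-\Re Z(h)+\Re B(h)$. Combining the two bounds,
\[
\min\{\N(h),2\}\ge1+\xi-o(1),\qquad\xi=(\Re B(h))^+-\Re Z(h)-\tfrac12|Z(h)|^2 .
\]

The mean of $\xi$ does not depend on the coupling: $\E\xi=\sqrt{h/2\pi}-h$. Also $\E\xi^2\le Ch$. On $\mathcal E$ we have $\xi\ge-1/3$, so $\log(1+\xi)\ge\xi-\xi^2$. On the excluded events we use $\N(\tau)\ge1/2$. It follows that
\[
\E\log\min\{\N(\tau),2\}\ge\sqrt{h/2\pi}-Ch-o(1),
\]
with $C$ absolute. Fix $h$ small enough that $\sqrt{h/2\pi}-Ch>0$, and then take $n$ large.
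\end{proof}

\subsection{Case of dominant low moments}

\begin{lem}\label{lem:lowm}
There are absolute constants $c_1>0$ and $R_2$ with the following property. Let $R\ge R_2$ and $n\ge7$. Every immersion coupling with $L(0)=R\N(0)>0$ has a finite stopping time $\tau$ such that $\N\ge\N(0)/2$ on $[0,\tau]$ and
\[
\P\big[\N(\tau)\ge c_1R^{1/8}\N(0)\big]\ge1/100 .
\]
\end{lem}
\begin{proof}
Normalize so that $Z(0)=0$ and $L(0)=1$. Then $|\delta(0)|\le\N(0)=1/R$. We have $|m_j(0)|\le1$ for $j\le6$, with equality for some $j_*\in\{1,\dots,6\}$. Put
\[
P_j(z)=\mu_0[(\zeta-z)^j]=\sum_{i=0}^j\binom ji m_i(0)(-z)^{j-i}.
\]
Choose an absolute $r\in(0,1)$ such that $|P_j(z)-m_j(0)|\le1/4$ whenever $j\le6$ and $|z|\le r$. Let $\varrho$ be the first time that $|Z|=r$.

The coefficient of $z^{7-j_*}$ in $P_7$ has modulus at least $1$, so $\max_{|z|=r}|P_7|\ge r^6$. By Bernstein's inequality, the angular derivative of $P_7$ on this circle is at most $7$ times the maximum. Thus $|P_7|\ge r^6/2$ on an arc of angle $1/7$. Since $Z(\varrho)$ is uniform on the circle,
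\begin{equation}\label{eq:arc}
\P\big[|P_7(Z(\varrho))|\ge r^6/2\big]\ge\frac1{14\pi}>\frac1{50}.
\end{equation}

Let $\kappa\in(0,1)$ be a small absolute constant, and suppose that $R>1/\kappa$. Let $\sigma$ be the minimum of $\varrho$ and the first time that $|\delta|=\kappa$. Then $\E\sigma\le1$ and $\E[\delta,\overline\delta]_\sigma\le\kappa^2$. In It\^o form, \eqref{eq:muG} reads
\[
d\mu[G]=\big(G(Z)-G(\tZ)\big)\,d\overline Z-G(\tZ)\,d\overline\delta+\big(G'(Z)-G'(\tZ)\big)\,dt .
\]
Apply this to $G=\zeta^i$ for $i\le7$. Doob's inequality and the binomial expansion give
\[
\E\max_{j\le7}\sup_{t\le\sigma}|m_j(t)-P_j(Z(t))|\le C\kappa .
\]
So, for small $\kappa$, with probability at least $1/100$ the event in \eqref{eq:arc} occurs and this maximum is at most $r^6/8$.

On that event $L>1/2$ throughout $[0,\sigma]$, because $|m_{j_*}|\ge5/8$. Moreover, either $|\delta(\sigma)|=\kappa$, or else $\sigma=\varrho$ and
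\[
|\Phi_7(\sigma)|\ge\tfrac38r^6-18\kappa^4\ge\tfrac14r^6 .
\]
In both cases $\N(\sigma)\ge c_1R^{-7/8}=c_1R^{1/8}\N(0)$. Let $\tau$ be the minimum of $\sigma$ and the first time that $L=1/2$. Since $\N\ge L/R$, this stopping time has the required properties.
\end{proof}

\subsection{Combining the three cases}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Lemma \ref{lem:reduce} we may assume that $\delta(0)\ne0$. Choose two coordinates of $W$ in which $\delta(0)$ does not vanish, and restrict $\mu$ to forms in these coordinates. This reduces the problem to $k=2$ with $\N(0)>0$. We show that $\N$ never vanishes.

Fix the constants in the following order. Put $\eta_0=e^{-c_0/2}$, $\epsilon=c_0/4$ and $K=e^{200}$. Choose $R\ge\max\{R_1(\eta_0,\epsilon),R_2\}$ with $c_1R^{1/8}\ge K$. Then take $n\ge n_0=\max\{n_0(R),7\}$.

\medskip\noindent\textbf{A: Description of the first cycle.}
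We define a finite stopping time $\tau_1$ according to the initial state.
\begin{enumerate}
\item If the state is regular, stop when it ceases to be regular, when $\N$ has changed by a factor of $2$, or after one unit of time, whichever comes first. Lemma \ref{lem:regular} gives $\E[U(\tau_1)-U(0)]\ge0$.
\item If $|\delta(0)|\ge\eta_0\N(0)$, scale so that $|\delta(0)|=1$. Then $1\le\N(0)\le e^{c_0/2}<2$. Use the time from Lemma \ref{lem:sep}, stopping earlier if $\N$ reaches $2$. The expected increase in $\log\N$ is at least $c_0/2=2\epsilon$.
\item Otherwise $L(0)=R\N(0)$. Use the time from Lemma \ref{lem:lowm}, stopping earlier if $\N$ reaches $K\N(0)$. The expected increase in $\log\N$ is at least $\frac1{100}\log K-\log2\ge2\epsilon$.
\end{enumerate}
In cases 2 and 3 it follows that $\E[U(\tau_1)-U(0)]\ge\epsilon$. In every case $\N/\N(0)$ stays in $[1/4,K]$ during the cycle.

\medskip\noindent\textbf{B: Subsequent cycles and failure to meet.}
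Repeat the construction to obtain stopping times $0=\tau_0\le\tau_1\le\tau_2\le\cdots$. Then $U(\tau_i)$ is a submartingale with bounded increments, and its compensator grows by at least $\epsilon$ in each cycle of type 2 or 3. Almost surely on the event that such a submartingale is bounded above, it converges to a finite limit and its compensator is finite. (Stop it when it first exceeds a fixed level.)

Suppose that $\N(t)=0$ for some finite $t$. Then all $\tau_i$ are less than $t$, so they increase to a finite limit $\tau_\infty$. Since $\N$ is bounded on $[0,t]$, the sequence $U(\tau_i)$ is bounded above. Hence, outside a null set, $\N(\tau_\infty)>0$ and only finitely many cycles are of type 2 or 3. All late cycles therefore begin and end at regular states. Each of them must last one unit of time or change $\N$ by a factor of $2$. This is impossible, because $\tau_i$ converges and $\N$ is continuous and positive at $\tau_\infty$.
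\end{proof}

The obstruction is local, so it survives passage to compact quotients.

\begin{cor}
Let $(k,n)$ be as in Theorem \ref{thm:main}. Let $\mathbb G$ be the free nilpotent Lie group of rank $k$ and step $n+1$, and let $\Lambda$ be a lattice in $\mathbb G$. On $\mathbb G$, and on the compact manifold $\Lambda\backslash\mathbb G$, immersion-coupled horizontal Brownian motions started at distinct points almost surely never meet.
\end{cor}
\begin{proof}
Brownian motion $g$ on $\mathbb G$ consists of the iterated integrals of $W$ up to order $n+1$, so $\X$ is a function of $g$. The element $g\tilde g^{-1}$ is constant as long as $W=\tW$. The argument of Lemma \ref{lem:reduce} and Theorem \ref{thm:main} therefore give the claim on $\mathbb G$. A coupling on the quotient lifts to $\mathbb G$, and a meeting means that $g=\lambda\tilde g$ for some $\lambda\in\Lambda$. Apply the first claim to each of the countably many pairs $(g,\lambda\tilde g)$.
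\end{proof}

\section{Simultaneously coupling all the integrals with look-ahead}\label{sec:look}

The construction is elementary. It applies the Ornstein and Mineka couplings of random walks (see \cite{Lin}) to one coordinate at a time. Finite look-ahead couplings of hypoelliptic diffusions were used in \cite{BK16,BGM}; here the window has a fixed length.

\begin{proof}[Proof of Theorem \ref{thm:look}]
Let $\xi\in\R^d$ be the value at time $\varepsilon$ of \eqref{eq:X} started from $0$. Translating a homogeneous form changes it only by forms of lower degree. So the same Brownian increments carry a starting point $x$ to the point with coordinates
\begin{equation}\label{eq:tri}
x_i+\xi_i+p_i(x_1,\dots,x_{i-1},\xi_1,\dots,\xi_{i-1}),
\end{equation}
for certain polynomials $p_i$. By Lemma \ref{lem:PHC} and H\"ormander's theorem \cite{Hor}, $\xi$ has a continuous density $f$. Choose $c,r>0$ and a cube $Q$ such that $f\ge c$ on $Q+he_i$ for every $i$ and every $h\in[0,r]$. Put $p=c\operatorname{vol}(Q)/2$.

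\medskip\noindent\textbf{A: Description of one step.}
Let $i$ be the first coordinate in which the current states differ, let $y$ be the difference there, and put $h=\min\{|y|,r\}$. Let $\Upsilon$ be uniform on $Q$. Take $(\xi,\tilde\xi)$ to be $(\Upsilon,\Upsilon+he_i)$ or $(\Upsilon+he_i,\Upsilon)$, each with probability $p$. Otherwise take $\xi=\tilde\xi$, with density proportional to $f-\frac c2(\mathbf 1_Q+\mathbf 1_{Q+he_i})$. Both marginals have density $f$.

Now sample the two Brownian increment paths from their conditional laws given $\xi$ and $\tilde\xi$. By \eqref{eq:tri}, the first $i-1$ coordinates still agree at the end of the step. The difference $y$ changes by $\pm h$ with probability $p$ each, and is otherwise unchanged. Once all coordinates agree, continue synchronously.

\medskip\noindent\textbf{B: Successful coupling and its tail.}
While coordinate $i$ is being treated, $|y|$ is a martingale. As long as $y\ne0$, the quantity $y^2+r^2\mathbf 1_{\{y=0\}}$ has expected increment at least $pr^2$. Stop when $y=0$ or $|y|\ge\sqrt m$. The second alternative has probability at most $|y(0)|/\sqrt m$. The expected number of steps is at most $\big((\sqrt m+r)|y(0)|+r^2\big)/(pr^2)$. Hence
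\[
\P[y\ne0\text{ after }m\text{ steps}]\le C(1+|y(0)|)/\sqrt m .
\]
Let $T_i$ be the first grid time at which the first $i$ coordinates agree, with $T_0=0$. For starting points in the unit ball and $u\ge1$, Brownian scaling gives $\E\sup_{s\le u}|\X(s)|\le Cu^{(n+1)/2}$, and likewise for $\tX$. So, for $1\le u\le t$,
\[
\P[T_i>2t]\le\P[T_{i-1}>u]+Cu^{(n+1)/2}t^{-1/2}.
\]
Take $u=t^{1/(2n+2)}$. By induction on $i$, each $T_i$ has a power law tail, with an exponent depending only on $k$ and $n$. In particular this holds for $T_d\ge T$.
\end{proof}

\section{Conclusion}

Brownian motion and its polynomial integrals can be coupled by immersion in degree one, with any tail exponent below $1/2$. In higher degree this is impossible, apart from at most finitely many pairs $(k,n)$. The obstruction disappears under any positive look-ahead. Thus H\"ormander's condition does not guarantee a successful immersion coupling, even on a compact manifold.

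The pairs with $2\le k\le34$ and $2\le n<n_0$ are not decided here. In view of Remark \ref{rem:gap}, the planar ones among them need a new argument. We have not optimized the constant $35$ or computed $n_0$. It also remains open whether the endpoint $\gamma=1/2$ can be attained in Theorem \ref{thm:one}.

\end{document}
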